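\documentclass[12pt]{amsart}
\usepackage[a4paper,twoside,left=2cm,right=2cm,top=3.1cm,bottom=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\lambda_\gamma}
\newcommand{\dg}{\,\mathrm{d}\gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A two-point proof of a Brunn-Minkowski inequality]{A two-point proof of the Brunn-Minkowski inequality\\ for the first eigenvalue\\ of the Ornstein-Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Brunn-Minkowski inequality for the first Dirichlet eigenvalue of the Ornstein-Uhlenbeck operator, for arbitrary bounded open sets. It consists of the second derivative test for a quotient of three eigenfunctions. The same test shows that the eigenfunction of a convex set is log-concave, and it characterizes equality for all connected sets.
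\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the first Dirichlet eigenvalue $\lam$ of the Ornstein-Uhlenbeck operator. Colesanti, Francini, Livshyts and Salani \cite{CFLS} proved that it satisfies a Brunn-Minkowski type inequality. They also showed that the eigenfunction of a convex set is log-concave, and described the equality cases for some smooth convex sets. We derive all three results from one calculus lemma, the last of them in greater generality.

\subsection{The Lebesgue case}
Throughout, open sets are nonempty, and a \emph{domain} is a connected open set. For $\Omega_0,\Omega_1\subset\R^n$ and $t\in[0,1]$ we write
$$
\Omega_t=(1-t)\Omega_0+t\Omega_1=\{(1-t)x+ty\colon x\in\Omega_0,\ y\in\Omega_1\}.
$$
Brascamp and Lieb \cite{BL} showed that the first Dirichlet eigenvalue $\lambda$ of the Laplacian satisfies
$$
\lambda(\Omega_t)\le(1-t)\lambda(\Omega_0)+t\lambda(\Omega_1),
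$$
and that the first eigenfunction of a convex domain is log-concave. Their argument combines the Trotter product formula with the Pr\'ekopa-Leindler inequality, and it allows a convex potential. Korevaar \cite{Kor} later obtained log-concavity from a maximum principle. Colesanti \cite{Col} gave an elliptic proof of the inequality for convex sets, which also identifies the equality cases.

\subsection{The problem in Gauss space}
Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let
$$
Lu=\Delta u-\langle x,\nabla u\rangle
$$
be the Ornstein-Uhlenbeck operator. The Gaussian principal frequency of a bounded open set $\Omega$ is
$$
\lam(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla v|^2\dg}{\int_\Omega v^2\dg}\colon v\in W^{1,2}_0(\Omega),\ v\not\equiv0\right\}.
$$
It decreases when $\Omega$ grows. If $\Omega$ is a domain, the infimum is attained at a positive solution of $Lu=-\lam(\Omega)u$, which we call an \emph{eigenfunction} of $\Omega$. Our main purpose is a simple proof of the following statement, which is \cite[Theorem 1.2]{CFLS}.

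\begin{theorem}\label{BM}
For all bounded open sets $\Omega_0,\Omega_1\subset\R^n$ and all $t\in[0,1]$,
\begin{equation}\label{eqBM}
\lam(\Omega_t)\le(1-t)\lam(\Omega_0)+t\lam(\Omega_1).
\end{equation}
\end{theorem}

The method also gives the equality conditions.

\begin{theorem}\label{EQ}
Let $\Omega_0,\Omega_1\subset\R^n$ be bounded domains and let $t\in(0,1)$. Equality holds in \eqref{eqBM} if and only if there is a bounded open convex set $K$ such that
\begin{equation}\label{eqK}
\Omega_0\cup\Omega_1\subset K\quad\text{and}\quad\lam(\Omega_0)=\lam(\Omega_1)=\lam(K).
\end{equation}
In this case one can take $K=\Omega_t=\inte\cl(\Omega_0)=\inte\cl(\Omega_1)$, and the sets $K\setminus\Omega_0$ and $K\setminus\Omega_1$ have measure zero.

In particular, if each of $\Omega_0,\Omega_1$ is convex or has Lipschitz boundary, equality holds if and only if they are the same convex set.
\end{theorem}

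This contains \cite[Theorem 1.3]{CFLS}, which concerns origin-symmetric convex sets of class $C^{2,\alpha}_+$. The class of convex bodies was subsequently studied by Qin \cite{Qin}. It is conjectured in \cite{CFLS} that equality characterizes pairs of sets which agree with one convex set up to null sets. Theorem \ref{EQ} proves that this condition is necessary for connected sets. Remark \ref{conj} shows that connectedness is needed, and that not every null set may be removed.

\subsection{Log-concavity of the eigenfunction}
We also reprove the second main result of \cite{CFLS}.

\begin{theorem}\label{LC}
The eigenfunctions of a bounded open convex set $\Omega\subset\R^n$ are log-concave.
\end{theorem}

\subsection{The strategy of the proofs and earlier arguments}
The proofs of \eqref{eqBM} known to us are of two kinds. Those of the first kind follow Brascamp and Lieb and pass through the heat semigroup. They treat either $L$ itself \cite{CQS}, or a Schr\"odinger operator with convex potential \cite{BL,Car}, to which $L$ is conjugate. The use of this conjugation is credited to E.~Milman in \cite[Remark 3.2]{CFLS}.

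Those of the second kind start from eigenfunctions $u_i$ of $\Omega_i$ and show that the sup-convolution
$$
z\mapsto\sup\{u_0(x)^{1-t}u_1(y)^t\colon (1-t)x+ty=z\}
$$
is a subsolution in $\Omega_t$. This function need not be smooth. In \cite{CFLS}, following \cite{Sal}, it is handled with viscosity solutions and Ishii's theorem on their equivalence with distributional ones. Crasta and Fragal\`a \cite{CF} use viscosity solutions and a maximum principle for fully nonlinear operators. The simplest proof we know is that of Bryan, Clutterbuck and Rankin \cite{BCR}, written for Schr\"odinger operators. They show that the sup-convolution is locally semiconvex and globally Lipschitz, apply Alexandrov's theorem, and establish an integration by parts inequality.

Here the sup-convolution is never formed. We divide by an eigenfunction $u$ of $\Omega_t$ and maximize the smooth function
$$
\frac{u_0(x)^{1-t}u_1(y)^t}{u((1-t)x+ty)}
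$$
in both variables at once. If $u_0$ and $u_1$ are taken on slightly smaller domains, the denominator stays away from zero, so the maximum is attained at an interior point. The second derivative test at that one point gives \eqref{eqBM}. No weak notion of subsolution, boundary gradient estimate or integral inequality is needed.

The ingredients are classical. The logarithm of the quotient is, up to sign, a version for three functions of the concavity function of Korevaar \cite{Kor} and Kennington \cite{Ken}. Borell \cite{Bor} used such a version, along the heat flow, to prove the Ehrhard inequality. The computation at the maximum point is essentially the one made for the sup-convolution in \cite{CFLS,BCR}, and bounding an eigenvalue by pointwise values of $\Delta f/f$ goes back to Barta \cite{Bar}. Our contribution is to combine these so that neither nonsmooth analysis nor a study of the quotient near the boundary is required.

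\section{Preliminaries}

We write $\cl(A)$ and $\inte A$ for the closure and the interior of $A$. The notation $D\Subset\Omega$ means that $\cl(D)$ is a compact subset of $\Omega$. On a bounded set the Gaussian and the Lebesgue Sobolev spaces coincide.

\subsection{Existence of eigenfunctions}
Let $\Omega$ be bounded and open, and let $q$ be bounded and locally Lipschitz in $\Omega$. Set
\begin{equation}\label{ray}
\lam(\Omega,q)=\inf\left\{\frac{\int_\Omega(|\nabla v|^2+qv^2)\dg}{\int_\Omega v^2\dg}\colon v\in W^{1,2}_0(\Omega),\ v\not\equiv0\right\}.
\end{equation}
Only the case $q=0$ is used for Theorem \ref{BM}. For $G(x)=e^{-|x|^2/4}$, direct differentiation gives
\begin{equation}\label{conjug}
\Delta(Gv)=G\left(Lv+\Big(\frac{|x|^2}{4}-\frac n2\Big)v\right).
\end{equation}
The textbook theory of the Laplacian with a bounded potential therefore applies, and it gives the following statement \cite[Theorems 8.37, 8.38, 8.8, 9.19 and 8.29]{GT}.

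\begin{theorem}\label{exist}
If $\Omega$ is a bounded domain, the minimizers in \eqref{ray} are the nonzero multiples of a function $u\in C^2(\Omega)$ such that
$$
u>0\quad\text{and}\quad Lu=(q-\lam(\Omega,q))\,u\quad\text{in }\Omega.
$$
If $\partial\Omega$ is Lipschitz, in particular if $\Omega$ is smooth or convex, then $u\in C(\cl(\Omega))$ and $u=0$ on $\partial\Omega$.
\end{theorem}

\subsection{Approximation from inside}
For every bounded open set $\Omega$ we have the standard formula
\begin{equation}\label{inner}
\lam(\Omega,q)=\inf\{\lam(D,q)\colon D\Subset\Omega\text{ is a smooth domain}\}.
\end{equation}
Indeed, ``$\le$'' holds by monotonicity. Conversely, by density it suffices to consider $v\in C_c^\infty(\Omega)$ in \eqref{ray}. The support of $v$ lies in a smooth open set $U\Subset\Omega$, for instance a regular superlevel set of a cutoff function. Both integrals in \eqref{ray} split over the finitely many components $D$ of $U$, so the quotient of $v$ is at least the least of the numbers $\lam(D,q)$.

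\section{The proofs of Theorems \ref{BM} and \ref{LC}}

\begin{lemma}\label{key}
Let $t\in(0,1)$ and let $D_0,D_1\subset\R^n$ be bounded and open. For $i=0,1$, let $f_i\in C^2(D_i)\cap C(\cl(D_i))$ be positive in $D_i$ and zero on $\partial D_i$. Let $f$ be a $C^2$ function on $(1-t)D_0+tD_1$ with positive infimum. Then
$$
Q(x,y)=\frac{f_0(x)^{1-t}f_1(y)^t}{f((1-t)x+ty)}
$$
attains its maximum over $D_0\times D_1$. At a maximum point $(x,y)$, with $z=(1-t)x+ty$,
\begin{align}
(1-t)\frac{\Delta f_0}{f_0}(x)+t\frac{\Delta f_1}{f_1}(y)&\le\frac{\Delta f}{f}(z),\label{keyD}\\
(1-t)\frac{Lf_0}{f_0}(x)+t\frac{Lf_1}{f_1}(y)&\le\frac{Lf}{f}(z).\label{keyL}
\end{align}
\end{lemma}

\begin{proof}
The function $Q$ is positive and tends to $0$ at the boundary of $D_0\times D_1$, so it has a maximum point $(x,y)$. There the gradients of $\ln Q$ in $x$ and in $y$ vanish, that is,
$$
\nabla\ln f_0(x)=\nabla\ln f(z)=\nabla\ln f_1(y)=:p.
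$$
The function $h\mapsto\ln Q(x+h,y+h)$ has a maximum at $h=0$, so its Laplacian there is nonpositive:
$$
(1-t)\Delta\ln f_0(x)+t\Delta\ln f_1(y)\le\Delta\ln f(z).
$$
Since $\Delta f/f=\Delta\ln f+|\nabla\ln f|^2$, adding $|p|^2$ to both sides gives \eqref{keyD}. Subtracting from \eqref{keyD} the identity $(1-t)\langle x,p\rangle+t\langle y,p\rangle=\langle z,p\rangle$ gives \eqref{keyL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BM}]
We may assume $0<t<1$. For $i=0,1$, take any smooth domain $D_i\Subset\Omega_i$. The set $(1-t)\cl(D_0)+t\cl(D_1)$ is compact and connected, so it lies in one component $D$ of the open set $\Omega_t$, and an eigenfunction of $D$ has a positive minimum on it. We can thus apply Lemma \ref{key} to eigenfunctions $f_0,f_1,f$ of $D_0,D_1,D$. The three quotients in \eqref{keyL} are the constants $-\lam(D_0)$, $-\lam(D_1)$ and $-\lam(D)$. Hence
$$
\lam(\Omega_t)\le\lam(D)\le(1-t)\lam(D_0)+t\lam(D_1).
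$$
Take the infimum over $D_0$ and $D_1$, and use \eqref{inner}.
\end{proof}

For log-concavity we keep the domain fixed and raise the denominator instead. We do so in a way that forces $z$ to be a point where the eigenfunction is almost maximal.

\begin{proof}[Proof of Theorem \ref{LC}]
Let $\lambda=\lam(\Omega)$ and let $u$ be the eigenfunction with $\max u=1$. Fix $t,m\in(0,1)$ and set $q=\max\{u-m,0\}$. As $q\ge0$, $q\not\equiv0$, and \eqref{ray} has a positive minimizer, we have $\lam(\Omega,q)>\lambda$. The quadratic form $\int_\Omega(|\nabla v|^2+(q-\lambda)v^2)\dg$ is therefore coercive on $W^{1,2}_0(\Omega)$. The Lax-Milgram theorem gives $g\in W^{1,2}_0(\Omega)$ with
$$
-Lg+(q-\lambda)g=\lambda+1.
$$
Testing with the negative part of $g$ shows that $g\ge0$, and $g\in C^2(\Omega)$ by interior regularity \cite[Theorems 8.8 and 9.19]{GT}. For $\varepsilon>0$, the function $f=u+\varepsilon(1+g)$ satisfies
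$$
f\ge\varepsilon,\qquad Lf+\lambda f=\varepsilon(qg-1).
$$

Since $(1-t)\Omega+t\Omega=\Omega$, Lemma \ref{key} applies with this $f$ and with $f_0=f_1=u$. At a maximum point of $Q$, inequality \eqref{keyL} says that $(Lf+\lambda f)(z)\ge0$. This forces $q(z)>0$, so $f(z)>u(z)>m$. The numerator of $Q$ is at most $1$, and hence $\max Q\le1/m$. In other words,
$$
m\,u(x)^{1-t}u(y)^t\le\big(u+\varepsilon(1+g)\big)((1-t)x+ty)\quad\text{for all }x,y\in\Omega.
$$
Let $\varepsilon\to0$, and then $m\to1$.
\end{proof}

\section{The equality conditions of Theorem \ref{BM}}

If the eigenfunctions are multiplied by $G$ before Lemma \ref{key} is applied, the strict convexity of the potential in \eqref{conjug} produces a remainder term in \eqref{eqBM}.

\begin{proposition}\label{deficit}
Let $\Omega_0,\Omega_1$ be bounded domains and let $t\in(0,1)$. Let $u_0$ be the eigenfunction of $\Omega_0$ with $\int_{\Omega_0}u_0^2\dg=1$. Then
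$$
\lam(\Omega_t)+\frac{t(1-t)}{4}\int_{\Omega_0}\dist(x,\Omega_1)^2\,u_0^2\dg\le(1-t)\lam(\Omega_0)+t\lam(\Omega_1).
$$
\end{proposition}

\begin{proof}
Set $q(x)=-\frac t4\dist(x,\Omega_1)^2$, and take $D_0,D_1,D$ as in the proof of Theorem \ref{BM}. Let $v_0,v_1,v$ be positive minimizers for $\lam(D_0,q)$, $\lam(D_1)$, $\lam(D)$. We apply \eqref{keyD} to $Gv_0,Gv_1,Gv$. By \eqref{conjug}, there are $x\in D_0$ and $y\in D_1$ such that, with $z=(1-t)x+ty$,
$$
\lam(D)+(1-t)q(x)+\frac{(1-t)|x|^2+t|y|^2-|z|^2}{4}\le(1-t)\lam(D_0,q)+t\lam(D_1).
$$
The fraction equals $t(1-t)|x-y|^2/4$. This is at least $-(1-t)q(x)$, because $y\in\Omega_1$. Using $\lam(\Omega_t)\le\lam(D)$ and \eqref{inner}, we obtain
$$
\lam(\Omega_t)\le(1-t)\lam(\Omega_0,q)+t\lam(\Omega_1).
$$
Finally, the choice $v=u_0$ in \eqref{ray} gives $\lam(\Omega_0,q)\le\lam(\Omega_0)+\int_{\Omega_0}qu_0^2\dg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EQ}]
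If \eqref{eqK} holds with $K$ convex, then $\Omega_t\subset K$. Thus $\lam(\Omega_t)\ge\lam(K)$, and \eqref{eqBM} is an equality.

Conversely, assume equality. As $u_0>0$, Proposition \ref{deficit} gives $\Omega_0\subset\cl(\Omega_1)$. Exchanging the two sets, and $t$ with $1-t$, we find that $\Omega_0$ and $\Omega_1$ have the same closure $C$. Let $K=\inte C$, so that $\Omega_0\cup\Omega_1\subset K$.

We claim that $K\subset\Omega_t$. Given $z\in K$, each of the conditions
$$
z+th\in\Omega_0,\qquad z-(1-t)h\in\Omega_1
$$
holds for an open dense set of vectors $h$ in a small ball about the origin. Some $h$ satisfies both, and then $z=(1-t)(z+th)+t(z-(1-t)h)\in\Omega_t$.

It follows that $\lam(\Omega_t)\le\lam(\Omega_i)$ for $i=0,1$, so equality in \eqref{eqBM} makes the three eigenvalues equal. An eigenfunction of $\Omega_i$, extended by zero, is then a minimizer for the domain $\Omega_t$. By Theorem \ref{exist} it is positive almost everywhere in $\Omega_t$, so $\Omega_t\setminus\Omega_i$ has measure zero. Since $\Omega_t$ is open, we deduce that $\Omega_t\subset C$, and therefore $\Omega_t=K$.

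Taking closures gives $(1-t)C+tC\subset C$. Hence no open segment with endpoints in $C$ is disjoint from $C$. As $C$ is closed, it is convex, and so is $K$.

The last assertion of the theorem follows because an open set which is convex, or has Lipschitz boundary, is the interior of its closure.
\end{proof}

\begin{remark}\label{conj}
Let $B$ be the open unit ball in $\R^n$, let $t\in(0,1)$, and take $\Omega_0=B$.

(i) Let $n\ge2$ and $\Omega_1=B\setminus\{x_n=0,\ x_1\ge0\}$, a domain which differs from $B$ by a null set. Functions in $W^{1,2}_0(\Omega_1)$ have zero trace on the slit, while the eigenfunction of $B$ does not. Hence $\lam(\Omega_1)>\lam(B)$, and \eqref{eqBM} is strict by Theorem \ref{EQ}.

(ii) Let $\Omega_1=B\cup(B+a)$, so that $\Omega_t=B\cup(B+ta)$. By \eqref{conjug} and integration by parts, $\lam(\Omega)\ge\inf_{x\in\Omega}|x|^2/4-n/2$ for every bounded open set $\Omega$. For large $|a|$, the eigenvalues of $\Omega_0$, $\Omega_1$ and $\Omega_t$ therefore all equal $\lam(B)$. Thus equality can hold in \eqref{eqBM} for disconnected sets which differ by a set of positive measure.
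\end{remark}

\end{document}
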